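\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\RI}{\mathscr{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sRI}{\varsigma^{\mathrm{RI}}}
\newcommand{\sRW}{\varsigma^{\mathrm{RW}}}
\DeclareMathOperator{\cpc}{cap}
\DeclareMathOperator{\Cpc}{Cap}
\DeclareMathOperator{\Int}{Int}

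\title{When can a random walk see through random interlacements?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bouchot found the intensity at which the trace of random interlacements in a large
subset of $\ZZ^d$, $d\ge3$, passes from negligible to full capacity. His proof rests on
the limit theorems for the capacity of the range of a random walk. We give a short proof
that uses none of them. The lower bound is a second moment computation, involving only
the probability that two points are vacant. The upper bound follows from Jensen's
inequality, together with an explicit supermartingale when $d=4$. We then deduce the
companion theorem, on the walk conditioned to stay in a ball, by comparing this walk
with interlacements.
\end{abstract}

\section{Introduction}

Fix $d\ge3$. Under $\bP_x$, let $(S_n)_{n\ge0}$ be simple random walk on $\ZZ^d$ started
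at $x$. Its ranges are $\cR_n=\{S_0,\dots,S_n\}$ and $\cR_\infty=\bigcup_n\cR_n$. The
equilibrium measure and the capacity of a finite set $K\subset\ZZ^d$ are
\[
 e_K(x)=\one_{\{x\in K\}}\,\bP_x(S_n\notin K\text{ for all }n\ge1),
 \qquad \cpc(K)=\sum_x e_K(x).
\]
Sznitman's random interlacement at level $u>0$ \cite{Szn} is a random subset $\RI(u)$ of
$\ZZ^d$ whose law is determined by
\begin{equation}\label{eq:RI}
 \PP\big(\RI(u)\cap K=\varnothing\big)=e^{-u\cpc(K)}\qquad\text{for all finite }K.
\end{equation}
We will need no other property of $\RI(u)$.

\subsection{The question and the results}

For a compact set $D\subset\RR^d$, put $D_N=(ND)\cap\ZZ^d$ and
\[
 \sRI_{N,u}=\sRI_{N,u}(D)=\frac{\cpc(\RI(u)\cap D_N)}{\cpc(D_N)}\in[0,1].
\]
This ratio is small when a walk that enters $D_N$ from far away is likely to miss
$\RI(u)\cap D_N$. Bouchot \cite{Bou} showed that this happens for $u\ll1/\Theta_N$, where
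\[
 \Theta_N=\begin{cases}N&\text{if }d=3,\\ N^2/\log N&\text{if }d=4,\\
 N^2&\text{if }d\ge5.\end{cases}
\]
Call $D$ \emph{regular} if $\Cpc(D)=\Cpc(\Int D)>0$, where $\Cpc$ is the Newtonian
capacity, recalled in Section~\ref{sec:test}.

\begin{theorem}[Bouchot \cite{Bou}]\label{th:RI}
Let $d\ge3$, let $D\subset\RR^d$ be compact and regular, and let $u_N>0$. Then, in
probability and in $L^1$,
\[
 \sRI_{N,u_N}\xrightarrow[N\to\infty]{}
 \begin{cases}0&\text{if }u_N\Theta_N\to0,\\ 1&\text{if }u_N\Theta_N\to\infty.\end{cases}
\]
If $0<\liminf u_N\Theta_N\le\limsup u_N\Theta_N<\infty$, then
$0<\liminf\EE[\sRI_{N,u_N}]\le\limsup\EE[\sRI_{N,u_N}]<1$.
\end{theorem}

What we prove is a two-sided bound. There is a constant $C$, and for each $\eps>0$ there
are $C_\eps$ and $N_\eps$, such that
\begin{equation}\label{eq:main}
 \Big(1+\eps+\frac{C_\eps}{u\Theta_N}\Big)^{-1}\le\EE\big[\sRI_{N,u}\big]
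 \le1-e^{-Cu\Theta_N}\qquad\text{for all }u>0,\ N\ge N_\eps.
\end{equation}
Since the ratio lies in $[0,1]$, every assertion of Theorem~\ref{th:RI} follows from
\eqref{eq:main}.

\begin{remark}
The condition $\Cpc(D)>0$ is implicit in \cite{Bou}, where the proof divides by
$\Cpc(D)$. It cannot be dropped, as $D=\{0\}$ shows.
\end{remark}

\paragraph*{The walk conditioned to stay in a ball.}
Let $B_R=\{x\in\ZZ^d:|x|\le R\}$ and
$\bQ_{N,t}=\bP_0(\,\cdot\mid\cR_t\subseteq B_N)$, with non-integer times rounded down.
The second result of \cite{Bou} is the following.

\begin{theorem}[Bouchot \cite{Bou}]\label{th:RW}
Let $d\ge3$ and $t_N>0$. Under $\bQ_{N,t_N}$, in probability and in $L^1$,
\[
 \sRW_{N,t_N}:=\frac{\cpc(\cR_{t_N})}{\cpc(B_N)}\xrightarrow[N\to\infty]{}
 \begin{cases}0&\text{if }t_N\Theta_N/N^d\to0,\\
 1&\text{if }t_N\Theta_N/N^d\to\infty.\end{cases}
\]
\end{theorem}

\subsection{Related works, and what is simplified}

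The only earlier proof of these theorems that we know of is in \cite{Bou}. There,
Theorem~\ref{th:RI} is reduced, through identity \eqref{eq:start} below, to showing that
the capacity left in $D_N$ by one walk is unlikely to be much larger or much smaller than
$\Theta_N$. This is derived from Brownian approximations and from three limit theorems
for $\cpc(\cR_n)$: those of Jain and Orey \cite{JO} for $d\ge5$, of Asselah, Schapira and
Sousi \cite{ASS} for $d=4$, and of Chang \cite{Cha} for $d=3$.

Our lower bound does not follow any trajectory. We take a spread-out measure of almost
minimal energy on $D_N$, restrict it to $\RI(u)$, and compute the mean energy. One
computation covers all dimensions, and $\Theta_N$ appears as the order of
$N^2/\sum_{|x|\le N}g(x)^2$, where $g$ is the Green function. Bounding a random capacity
from below through a mean energy is a known method. R\'ath and Sapozhnikov
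\cite[Lemma~4]{RS12}, \cite[Section~4.1]{RS11} applied it to the occupation measure of
independent walks, and obtained the same scales up to constants. The point here is that a
suitable choice of measure loses no constant, so that the method gives the limit $1$. The
two-point formula we use is from \cite{Szn}.

For the upper bound we keep Bouchot's identity, but observe that a first moment is all it
requires. The first moment bound is immediate unless $d=4$. In that case its order goes
back to Lawler's intersection estimates \cite[Chapter~3]{Law}, as does the idea that the
potential of a path is of logarithmic size at most of its points; see
\cite[Section~4]{Vog} for a recent argument in a similar spirit. We prove what we need in
a few lines with a supermartingale.

For Theorem~\ref{th:RW}, our upper bound uses the same time blocks as \cite{Bou}. The
lower bound in \cite{Bou} combines a spectral expansion with an eigenvalue estimate of
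Ding, Fukushima, Sun and Xu \cite[Lemma~B.2]{DFSX} when $d\ge4$, and uses a separate
excursion argument when $d=3$. We keep the idea that an obstacle shifts the principal
eigenvalue in proportion to its capacity. We prove this directly from Green functions and
then apply Theorem~\ref{th:RI}. No spectral gap is needed, and the lower bound is the same
in all dimensions.

\section{Random interlacements: proof of Theorem~\ref{th:RI}}\label{sec:RI}

The positive constants $c,C$ may change from line to line. They depend only on $d$ and
$D$, unless a subscript indicates otherwise.

\subsection{Preliminaries on capacities}

Let $g(x)=\sum_n\bP_0(S_n=x)$ and $g_0=g(0)=\max g$. For finitely supported $\mu$, write
$G\mu=g*\mu$ and $\cE(\mu)=\langle\mu,G\mu\rangle$. The operator $G$ is symmetric, and
$\cE\ge0$ because $g$ has a nonnegative Fourier transform. We use two textbook facts
\cite[Theorem~4.3.1 and Proposition~4.6.4]{LL}, the Green function asymptotics and the
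last exit decomposition:
\begin{gather}
 g(x)\sim a_d|x|^{2-d}\quad\text{as }|x|\to\infty,\text{ for some }a_d>0,
 \label{eq:green}\\
 Ge_A(x)=\bP_x(\cR_\infty\cap A\ne\varnothing)\quad\text{for finite }A\subset\ZZ^d.
 \label{eq:last}
\end{gather}
Thus $Ge_A\le1$, with equality on $A$, and $\cE(e_A)=\cpc(A)$. For $R\ge2$,
\begin{equation}\label{eq:sums}
 \sup_z\sum_{y\in B_R}g(y-z)\le CR^2,\qquad
 \sum_{y\in B_R}g(y)^2\le\frac{CR^2}{\Theta_R},\qquad
 \cpc(B_R)\le CR^{d-2}.
\end{equation}
The first two bounds come from summing \eqref{eq:green}, and the third from
$1=Ge_{B_R}(0)\ge\cpc(B_R)\min_{B_R}g$.

If $\mu\ge0$ is supported in $A$, then $\|\mu\|_1=\langle\mu,Ge_A\rangle$. The
Cauchy--Schwarz inequality for $\cE$ therefore gives
\begin{equation}\label{eq:CS}
 \|\mu\|_1^2\le\cpc(A)\,\cE(\mu).
\end{equation}

If $A\subseteq K$, then $\cpc(A)=\langle e_A,Ge_K\rangle=\langle e_K,Ge_A\rangle
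=\sum_ze_K(z)\bP_z(\cR_\infty\cap A\ne\varnothing)$. In particular, capacity is monotone
and subadditive. Now take $A=X\cap K$, where $K\neq\varnothing$ and $X$ is a random set
with avoidance function $\psi_X(F)=\PP(X\cap F=\varnothing)$. With
$\bar e_K=e_K/\cpc(K)$, Fubini's theorem gives
\begin{equation}\label{eq:start}
 1-\frac{\EE[\cpc(X\cap K)]}{\cpc(K)}
 =\sum_z\bar e_K(z)\,\bE_z\big[\psi_X(\cR_\infty\cap K)\big].
\end{equation}

\subsection{Main argument and key proposition}

\begin{proposition}\label{prop:key}
For every $u>0$ and every probability measure $\nu$ on a finite set $K\subset\ZZ^d$,
\[
 \frac1{\EE[\cpc(\RI(u)\cap K)]}\le\cE(\nu)+\frac2u\sum_{x,y}\nu(x)\nu(y)\,g(x-y)^2.
\]
\end{proposition}

\begin{proof}
Fix $x,y$, and set $v=u/g_0$ and $s=g(x-y)/g_0\in(0,1]$. Adding the equations
$Ge_{\{x,y\}}(x)=1$ and $Ge_{\{x,y\}}(y)=1$ gives $\cpc(\{x,y\})=2/(g_0+g(x-y))$, also when
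$x=y$. By \eqref{eq:RI},
\[
 p:=\PP(x\in\RI(u))=1-e^{-v}=2e^{-v/2}\sinh(v/2)\ge ve^{-v/2}.
\]
Two events have the same covariance as their complements, so
\[
 \PP(x,y\in\RI(u))-p^2=e^{-2v/(1+s)}-e^{-2v}\le2vs\,e^{-v}
 \le\frac{2s}{v}\,p^2=\frac{2g(x-y)}{u}\,p^2.
\]
Consider the random measure $\mu=p^{-1}\nu\one_{\RI(u)}$. It is supported in
$\RI(u)\cap K$ and satisfies
\[
 \EE\|\mu\|_1=1,\qquad
 \EE[\cE(\mu)]\le\sum_{x,y}\nu(x)\nu(y)\,g(x-y)\Big(1+\frac{2g(x-y)}u\Big).
\]
Finally, \eqref{eq:CS} and Cauchy--Schwarz under $\PP$ give
$1=(\EE\|\mu\|_1)^2\le\EE[\cpc(\RI(u)\cap K)]\,\EE[\cE(\mu)]$.
\end{proof}

We need two more estimates, proved in the next two subsections. Neither involves
interlacements.

\begin{lemma}\label{lem:range}
For all $R\ge2$ and $z\in\ZZ^d$, we have $\bE_z[\cpc(\cR_\infty\cap B_R)]\le C\Theta_R$.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $D$ be compact and regular, and let $\eps>0$. For large $N$, there is a probability
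measure $\nu_N$ on $D_N$ with
\[
 \max\nu_N\le C_\eps N^{-d},\qquad\cpc(D_N)\,\cE(\nu_N)\le1+\eps.
\]
Moreover, $N^{2-d}\cpc(D_N)\to\Cpc(D)$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:main}, and hence of Theorem~\ref{th:RI}]
Fix $\rho\ge1$ such that $D_N\subseteq B_{\rho N}$ for all $N$. The quantities
$\Theta_{\rho N}$ and $\Theta_{2\rho N}$ are comparable to $\Theta_N$. By
\eqref{eq:start}, \eqref{eq:RI}, Jensen's inequality and Lemma~\ref{lem:range},
\[
 1-\EE\big[\sRI_{N,u}\big]
 =\sum_z\bar e_{D_N}(z)\,\bE_z\big[e^{-u\cpc(\cR_\infty\cap D_N)}\big]\ge e^{-Cu\Theta_N}.
\]
For the other bound, apply Proposition~\ref{prop:key} to $\nu_N$, multiply by
$\cpc(D_N)$, and use \eqref{eq:sums}:
\[
 \frac1{\EE[\sRI_{N,u}]}
 \le1+\eps+\frac2u\,\cpc(D_N)\,\max\nu_N\sum_{y\in B_{2\rho N}}g(y)^2
 \le1+\eps+\frac{C_\eps}{u\Theta_N}.\qedhere
\]
\end{proof}

\begin{remark}[Bernoulli sites]
Replace $\RI(u)$ by the set $\mathscr B$ that contains each site independently with
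probability $p=1-e^{-u}$. Then $\psi_{\mathscr B}(F)=e^{-u|F|}$,
$\bE_z|\cR_\infty\cap D_N|\le CN^2$, and
$\PP(x,y\in\mathscr B)\le p^2(1+\one_{\{x=y\}}/u)$. The same argument gives
\eqref{eq:main} with $N^2$ in place of $\Theta_N$, which implies the Bernoulli result
stated in \cite{Bou}.
\end{remark}

\subsection{Capacity left by one walk: proof of Lemma~\ref{lem:range}}

Put $A=\cR_\infty\cap B_R$. By \eqref{eq:sums}, $\bE_z|A|\le CR^2$. If $d\ge5$, the lemma
follows from $\cpc(A)\le|A|$. If $d=3$, it follows from $\cpc(A)\le\cpc(B_R)\le CR$.

Let $d=4$. Put $f(x)=1+|x|^2$, so that $g\ge c_0/f$ for some $c_0>0$, and let
$V_k=\sum_{j<k}1/f(S_j)$. Since $\bE_x[f(S_1)]=f(x)+1\le f(x)e^{1/f(x)}$, the process
$f(S_k)e^{-V_k}$ is a positive supermartingale. Stopping it at the exit time $\tau$ of
$B_R$ gives $R^2\,\bE_0[e^{-V_\tau}]\le1$. By Markov's inequality,
\begin{equation}\label{eq:V}
 \bP_0(V_\tau<\log R)\le1/R.
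\end{equation}
Let $L(y)=\one_{\{y\in B_{2R}\}}\sum_n\one_{\{S_n=y\}}$, and call $x\in A$ \emph{bad} if
$GL(x)<c_0\log R$. From its first visit to $x\in B_R$ until it leaves $x+B_R$, the walk
stays in $B_{2R}$. This piece of path contributes to $GL(x)$ at least $c_0$ times a copy
of $V_\tau$. By the strong Markov property and \eqref{eq:V}, the expected number of bad
points is at most $\bE_z|A|/R\le CR$. Since $e_A\le1$,
\[
 \cpc(A)\le\frac{\langle e_A,GL\rangle}{c_0\log R}+\#\{\text{bad points}\}.
\]
Now $\langle e_A,GL\rangle=\langle Ge_A,L\rangle\le\|L\|_1$, and $\bE_z\|L\|_1\le CR^2$ by
\eqref{eq:sums}. Hence $\bE_z[\cpc(A)]\le CR^2/\log R$.\qed

\subsection{Using regularity: proof of Lemma~\ref{lem:test}}\label{sec:test}

This is a routine discretization. The convergence of the capacities is well known
\cite[Lemma~2.2]{BD}, and we include its proof for completeness. Let $k(z)=a_d|z|^{2-d}$
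and $I(m)=\iint k(x-y)\,m(dx)\,m(dy)$. For compact or open $F\subset\RR^d$, the Newtonian
capacity $\Cpc(F)$ is the supremum of $1/I(m)$ over probability measures $m$ with compact
support in $F$. The normalization by $a_d$ has no effect on regularity.

By regularity, some $m$ with compact support in $\Int D$ has $I(m)<(1+\eps)/\Cpc(D)$. As
$k$ is superharmonic, convolving $m$ with a radial mollifier does not increase $I(m)$. We
may thus assume that $m$ has a continuous density $h$ supported in $D$. Let $\nu_N$ be the
probability measure on $D_N$ proportional to $h(\cdot/N)$. Then
$\max\nu_N\le C_\eps N^{-d}$ for large $N$, and
\begin{equation}\label{eq:riemann}
 N^{d-2}\cE(\nu_N)\longrightarrow I(m)<\frac{1+\eps}{\Cpc(D)}.
\end{equation}
Indeed, pairs at distance at most $\delta N$ contribute at most $C_\eps\delta^2$ by
\eqref{eq:sums}, and the other pairs form a Riemann sum by \eqref{eq:green}.

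Next, let $m_N$ be the image of $\bar e_{D_N}$ under $x\mapsto x/N$. Take a subsequence
along which $N^{d-2}/\cpc(D_N)=N^{d-2}\cE(\bar e_{D_N})$ tends to its lower limit and
$m_N$ converges weakly to a probability measure $m_\infty$ on $D$. For fixed $M$, the
function $k\wedge M$ is bounded and continuous, and \eqref{eq:green} gives
$N^{d-2}g(x)\ge(1-o(1))\,(k\wedge M)(x/N)$ uniformly in $x\in\ZZ^d$. Letting $N\to\infty$
and then $M\to\infty$, we get
\begin{equation}\label{eq:lsc}
 \liminf_{N\to\infty}\frac{N^{d-2}}{\cpc(D_N)}\ge I(m_\infty)\ge\frac1{\Cpc(D)}.
\end{equation}
Together, \eqref{eq:riemann} and \eqref{eq:lsc} give $\cpc(D_N)\cE(\nu_N)\le1+\eps$ for
large $N$. They also give the convergence of $N^{2-d}\cpc(D_N)$, because
$\cpc(D_N)\ge1/\cE(\nu_N)$ by \eqref{eq:CS} and $\eps$ is arbitrary.\qed

\medskip
This completes the proof of Theorem~\ref{th:RI}.

\section{Constrained random walk: proof of Theorem~\ref{th:RW}}

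In this section $N$ is large and $n=N^2$. By scaling, closed Euclidean balls are regular,
and Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:balls}
 \cpc(B_N)\ge cN^{d-2},\qquad\cpc(B_{rN})/\cpc(B_N)\to r^{d-2}\quad(0<r<1).
\end{equation}

\subsection{Preliminaries on confinement}

For nonempty $U\subseteq B_N$, let $P_U$ be the transition matrix of the walk killed on
leaving $U$, and let $G_U=(\mathrm{Id}-P_U)^{-1}$ be its Green function. Since $P_U$ is
symmetric with nonnegative entries, its largest eigenvalue $\lambda_U<1$ equals its
$\ell^2$ operator norm, increases with $U$, and has an eigenvector $\varphi_U\ge0$ with
$\|\varphi_U\|_2=1$. We extend $G_U$ and $\varphi_U$ by zero, and write
$\lambda_N,\varphi_N,G_N$ when $U=B_N$.

We use the standard bound $\bP_0(S_{2n}=0)\le Cn^{-d/2}$. We also use the following
interior estimate, whose short proof is in the Appendix: for $0<r<1$ and large $N$,
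\begin{equation}\label{eq:bulk}
 G_N(x,y)\ge c_rN^{2-d}\qquad\text{for all }x,y\in B_{rN}.
\end{equation}
The norm of $G_N$ is $1/(1-\lambda_N)$. It is at most $CN^2$ by the row sum bound in
\eqref{eq:sums}, and at least $cN^2$ by testing \eqref{eq:bulk} on $\one_{B_{N/2}}$. Thus
\begin{equation}\label{eq:lambda}
 cN^{-2}\le1-\lambda_N\le CN^{-2},\qquad\text{and so}\qquad\lambda_N^n\ge c.
\end{equation}

\begin{lemma}\label{lem:conf}
There is $r_0=r_0(d)\in(0,1)$ such that, for large $N$ and nonempty $U\subseteq B_N$:
\begin{enumerate}
\item[(a)] $\max_x\bP_x(\cR_k\subseteq U)\le C\lambda_U^{k-n}$ for all $k\ge n$;
\item[(b)] if $1-\lambda_U\le2(1-\lambda_N)$, then $\max\varphi_U\le CN^{-d/2}$ and
 $\sum_{x\in B_{r_0N}}\varphi_U(x)\ge cN^{d/2}$;
\item[(c)] $c\lambda_N^k\le\bP_0(\cR_k\subseteq B_N)\le\max_x\bP_x(\cR_k\subseteq B_N)
 \le C\lambda_N^k$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

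\begin{proof}
We have $\|P_U^n(x,\cdot)\|_2^2=P_U^{2n}(x,x)\le CN^{-d}$. By Cauchy--Schwarz,
\[
 |P_U^kh(x)|\le CN^{-d/2}\lambda_U^{k-n}\|h\|_2\qquad(k\ge n,\ h\in\RR^U).
\]
Taking $h=\one_U$ gives (a). In (b) we have $\lambda_U^n\ge c$, so taking $h=\varphi_U$
and $k=n$ gives $\varphi_U\le CN^{-d/2}$. For $r_0$ close enough to $1$, the shell
$B_N\setminus B_{r_0N}$ then carries at most half of $\sum\varphi_U^2=1$. Hence
$\sum_{B_{r_0N}}\varphi_U\ge1/(2\max\varphi_U)\ge cN^{d/2}$.

The upper bound in (c) follows from (a) and \eqref{eq:lambda}. For the lower bound,
\eqref{eq:bulk}, \eqref{eq:lambda} and (b) give
$\varphi_N(0)=(1-\lambda_N)\,G_N\varphi_N(0)\ge cN^{-d/2}\ge c\max\varphi_N$. Therefore
\[
 \bP_0(\cR_k\subseteq B_N)\ge\frac{P_{B_N}^k\varphi_N(0)}{\max\varphi_N}\ge c\lambda_N^k.
 \qedhere
\]
\end{proof}

\subsection{Upper bound on the ratio}

Write $t=t_N$ and assume that $t\Theta_N/N^d\to0$. Cover $[0,t]$ by at most $1+t/n$ integer
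intervals $[a,b]\subseteq[0,t]$ of length at most $n$. The Markov property at times $b$ and
$a$, Lemma~\ref{lem:conf}(c) and Lemma~\ref{lem:range} give
\[
 \bE_0\big[\cpc(\{S_a,\dots,S_b\})\,;\,\cR_t\subseteq B_N\big]
 \le C\lambda_N^a\cdot\Theta_N\cdot\lambda_N^{t-b}
 \le C\,\Theta_N\,\bP_0(\cR_t\subseteq B_N).
\]
By subadditivity and \eqref{eq:balls}, the mean of $\sRW_{N,t}$ under $\bQ_{N,t}$ is at
most $C(t\Theta_N/N^d+\Theta_N/N^{d-2})$. This tends to $0$ if $d\ge4$.

If $d=3$, the assumption reads $t=o(N^2)$, so that $\bP_0(\cR_t\subseteq B_N)\ge c$. By
\eqref{eq:sums}, $\cpc(\cR_t)\le C(1+\max_{k\le t}|S_k|)$. By Doob's inequality, the mean
of $\sRW_{N,t}$ is then at most $C(1+\sqrt t)/N\to0$.

\subsection{Lower bound on the ratio}

The next proposition says that, up to a constant factor, the confined walk is no more
likely to avoid an interior set than an interlacement at a level of order $tN^{-d}$.

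\begin{proposition}\label{prop:compare}
Fix $r\in[r_0,1)$. For large $N$, all $t\ge0$ and all $A\subseteq B_{rN}$,
\[
 \bQ_{N,t}(\cR_t\cap A=\varnothing)\le C_r\exp\big(-c_r\,tN^{-d}\cpc(A)\big).
\]
\end{proposition}

\begin{proof}
Let $U=B_N\setminus A$. We first show that
\begin{equation}\label{eq:shift}
 \lambda_N-\lambda_U\ge c_rN^{-d}\cpc(A).
\end{equation}
If $1-\lambda_U>2(1-\lambda_N)$, then $\lambda_N-\lambda_U\ge cN^{-2}$, and
\eqref{eq:shift} holds because $\cpc(A)\le CN^{d-2}$. Assume the contrary. Let
$H=\inf\{k\ge0:S_k\in A\}$, let $T$ be the exit time of $B_N$, and let $x,y\in B_{rN}$.
Decomposing on the last visit to $A$ before $T$ gives
$\bP_x(H<T)\ge\sum_zG_N(x,z)e_A(z)$. Using \eqref{eq:bulk} twice,
\[
 G_N(x,y)-G_U(x,y)=\bE_x\big[G_N(S_H,y)\,;\,H<T\big]\ge c_rN^{4-2d}\cpc(A).
\]
All other entries of $G_N-G_U$ are nonnegative. By Lemma~\ref{lem:conf}(b),
\[
 \frac1{1-\lambda_N}-\frac1{1-\lambda_U}
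 \ge\langle\varphi_U,(G_N-G_U)\varphi_U\rangle\ge c_rN^{4-d}\cpc(A).
\]
Multiplying by $(1-\lambda_N)(1-\lambda_U)\ge cN^{-4}$ proves \eqref{eq:shift}.

For $t\ge n$, Lemma~\ref{lem:conf}(a) and (c) and \eqref{eq:shift} now give
\[
 \bQ_{N,t}(\cR_t\cap A=\varnothing)\le C\Big(\frac{\lambda_U}{\lambda_N}\Big)^{t-n}
 \le C\exp\big(-c_r(t-n)N^{-d}\cpc(A)\big).
\]
The last bound is trivially valid for $t<n$ as well. It remains to note that
$nN^{-d}\cpc(A)\le C$.
\end{proof}

Assume that $t_N\Theta_N/N^d\to\infty$. Fix $r\in[r_0,1)$, let $D$ be the closed ball of
radius $r$, and set $u_N=c_rt_NN^{-d}$ with the constant of
Proposition~\ref{prop:compare}. By \eqref{eq:RI}, that proposition says that
$\psi_{\cR_{t_N}}\le C_r\,\psi_{\RI(u_N)}$ on subsets of $D_N=B_{rN}$. Applying
\eqref{eq:start} to both random sets, and then Theorem~\ref{th:RI}, we obtain
\[
 1-\frac{\bE_{\bQ_{N,t_N}}[\cpc(\cR_{t_N}\cap B_{rN})]}{\cpc(B_{rN})}
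 \le C_r\Big(1-\EE\big[\sRI_{N,u_N}(D)\big]\Big)\longrightarrow0.
\]
By monotonicity and \eqref{eq:balls}, the mean of $\sRW_{N,t_N}$ has lower limit at least
$r^{d-2}$. Let $r\uparrow1$. Since $\sRW_{N,t_N}\in[0,1]$, Theorem~\ref{th:RW}
follows.\qed

\section*{Appendix}

We prove \eqref{eq:bulk}. Let $x,y\in B_{rN}$, and let $T$ be the exit time of $B_N$, so
that $|S_T-y|\ge(1-r)N$. By \eqref{eq:green}, there is $\delta=\delta(r)\in(0,1-r)$ such
that, for large $N$ and $|z-y|\le\delta N$,
\[
 G_N(z,y)=g(z-y)-\bE_z[g(S_T-y)]\ge N^{2-d}.
\]
By Donsker's theorem and compactness of the set of displacements $(y-x)/N$, the event
\[
 \big\{|S_k-x-(k/n)(y-x)|\le\delta N\text{ for all }k\le n\big\}
\]
has $\bP_x$-probability at least $c_r$, uniformly in $x,y$ and large $N$. On this event,
$T>n$ and $|S_n-y|\le\delta N$. Hence
$G_N(x,y)\ge\bE_x[G_N(S_n,y)\,;\,T>n]\ge c_rN^{2-d}$.\qed

\end{document}
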